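\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Einstein metrics of cohomogeneity one with prescribed conformal infinity on $\Sph^{4m+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
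We prove that for $m\geq1$, every $Sp(m+1)$-invariant metric on $\Sph^{4m+3}$ is the conformal infinity of an invariant asymptotically hyperbolic Einstein metric. Outside a closed set of measure zero, the Einstein metric is smooth and is defined on $\R^{4m+4}$ or on an $\R^4$-bundle over $\mathbb{HP}^m$. On the exceptional set we allow one conical singularity. This cannot be avoided, since the Jensen sphere has no smooth invariant filling. In particular, the 2-parameter families of negative Einstein metrics found by Chi extend to 3-parameter families. In contrast, we show that his Ricci-flat families, together with the flat metric, contain every complete invariant Ricci-flat metric on the two manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}
When a compact group acts on a manifold with hypersurfaces as principal orbits, the Einstein equation $\Ric(g)=\Lambda g$ for invariant metrics is a system of ordinary differential equations. On a non-compact manifold there are two global questions. One is which local solutions are complete. The other, for $\Lambda<0$, is which conformal structures occur at infinity.

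We study these questions for the action of $Sp(m+1)$ on $\Sph^n\subset\mathbb{H}^{m+1}$, where $m\geq1$ and $n=4m+3$. Write the round metric as $\sigma_1^2+\sigma_2^2+\sigma_3^2+g_B$. Here the $\sigma_i$ are dual to the vector fields $q\mapsto q\mathbf{i},q\mathbf{j},q\mathbf{k}$, and $g_B$ is pulled back from $\mathbb{HP}^m$. Up to scaling and right multiplication by $Sp(1)$, the invariant metrics are \cite{Zil82}
$$
\hat g_\tau=\tau_1\sigma_1^2+\tau_2\sigma_2^2+\tau_3\sigma_3^2+g_B,\qquad \tau\in(0,\infty)^3 .
$$
Two of them are Einstein: the round metric, and the Jensen metric \cite{Jen73}, for which each $\tau_i$ equals $\tau_J:=\frac1{2m+3}$. We look for Einstein metrics
\begin{equation}\label{ansatz}
g=dt^2+g_t=dt^2+f_1^2\sigma_1^2+f_2^2\sigma_2^2+f_3^2\sigma_3^2+f_0^2g_B
\end{equation}
on $\R^{4m+4}$ and on the $\R^4$-bundle $M=\mathbb{HP}^{m+1}\setminus\{*\}$ over $\mathbb{HP}^m$.

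Complete metrics on $M$ with $f_1=f_2=f_3$ were constructed in \cite{BS89} for $m=1$ and $\Lambda=0$, and in general in \cite{Boh99}\cite{Win}. Chi \cite{Chi21} treated the region $f_1\leq f_2=f_3\leq f_0$. On each of the two manifolds he found a 1-parameter family of complete Ricci-flat metrics and a 2-parameter family of asymptotically hyperbolic (AH) Einstein metrics, denoted by $\zeta_{(s_1,s_2,s_3)}$ on $M$ and by $\gamma_{(s_1,s_2,s_3)}$ on $\R^{4m+4}$. He also found metrics with a conical singularity. He left open which conformal infinities occur, and whether $M$ has complete solutions with $f_1>f_2=f_3$. The sequels \cite{Chi24a}\cite{Chi24b} treat solitons and line bundles, and keep the condition $f_2=f_3$. Without that condition, local solutions are described in \cite{VZ}. Near the round class, fillings exist by \cite{GL91} and are unique by \cite{Li}. The latter paper also obtains existence by a continuity method, as long as the sectional curvature stays non-positive.

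Our main result imposes no condition on $\tau$.

\begin{theorem}\label{main}
For every $\tau\in(0,\infty)^3$, there is an AH Einstein metric \eqref{ansatz} with conformal infinity $[\hat g_\tau]$ that is of one of the following types.
\begin{enumerate}
\item[(M)] It is a smooth complete metric on $M$.
\item[(B)] It is a smooth complete metric on $\R^{4m+4}$.
\item[(C)] It is defined on $\R^{4m+4}\setminus\{0\}$ and has a conical singularity over the Jensen sphere at $0$.
\end{enumerate}
The metric can be chosen so that $f_i\equiv f_j$ whenever $\tau_i=\tau_j$.
\end{theorem}

We call such a metric a \emph{filling} of $\tau$. The next theorem shows that type (C) is exceptional and that both smooth types occur in 3-parameter families. Let $\bar R(\tau)=(\tau_1\tau_2\tau_3)^{1/n}\,\mathrm{scal}(\hat g_\tau)$ be the normalized scalar curvature.

\begin{theorem}\label{wall}
Let $\cW\subset(0,\infty)^3$ be the set of those $\tau$ that have a filling of type (C).
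\begin{enumerate}
\item The set $\cW$ is closed, has measure zero, and meets each ray $\{\lambda\tau\mid\lambda>0\}$ in a non-empty compact set. On $\cW$ we have $\bar R\leq\bar R(\tau_J,\tau_J,\tau_J)$.
\item For each $K\geq1$ there is $\lambda>1$ such that the following holds whenever $\max\tau_i\leq K\min\tau_i$. If $\max\tau_i<1/\lambda$, all fillings of $\tau$ are of type (M). If $\max\tau_i>\lambda$, all are of type (B).
\item Each $\tau$ in the component of $(0,\infty)^3\setminus\cW$ that contains $(1,1,1)$ has a filling of type (B).
\end{enumerate}
\end{theorem}

Thus every ratio $\tau_1:\tau_2:\tau_3$ occurs on both manifolds. Small $\tau_1>\tau_2=\tau_3$ give complete metrics $\zeta_{(s_1,s_2,s_3)}$ with $s_2<0$, which answers Chi's question on $M$. On the diagonal we obtain a full classification, and it shows that type (C) cannot be dropped.

\begin{theorem}\label{diagonal}
Let $\tau_1=\tau_2=\tau_3$. Consider all smooth AH Einstein manifolds with conformal infinity $(\Sph^n,[\hat g_\tau])$ to which the action of $Sp(m+1)$ extends isometrically. Up to isometry there is exactly one if $\tau_1\neq\tau_J$. It is of type (B) if $\tau_1>\tau_J$ and of type (M) if $\tau_1<\tau_J$. There is none if $\tau_1=\tau_J$.
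\end{theorem}

For $\Lambda=0$, relaxing the symmetry gives nothing new.

\begin{theorem}\label{RF}
Every complete $Sp(m+1)$-invariant Ricci-flat metric on $M$ or $\R^{4m+4}$ can be written as \eqref{ansatz} with $f_1\leq f_2\equiv f_3\leq f_0$. Hence it is flat, or homothetic to one of the metrics $\zeta_{(s_1,s_2,0)}$, $\gamma_{(s_1,s_2,0)}$ with $s_1,s_2\geq0$ of \cite{Chi21}.
\end{theorem}

All left-invariant metrics on $\Sph^3$ are conformal infinities of Einstein metrics on the ball \cite[Theorem 8]{Hit95}, and so are all Berger spheres \cite{Mat19}. By \cite{Zil82}, the only other homogeneous metrics on spheres are the round ones, the $\hat g_\tau$, and the $\mathrm{Spin}(9)$-invariant metrics on $\Sph^{15}$. Our proof also covers the last family, which gives the following.

\begin{corollary}\label{spheres}
Every homogeneous metric on a sphere of dimension at least $2$ is the conformal infinity of an AH Einstein metric that is smooth apart from at most one conical point.
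\end{corollary}

We do not prove that fillings are unique off the diagonal, or that $\cW$ is a smooth hypersurface. Theorem \ref{diagonal} does not exclude smooth fillings of the Jensen sphere with less symmetry.

\begin{definition}
A metric with $\Ric(g)=-ng$ on the interior of an $(n+1)$-manifold with boundary is \emph{AH} if $\varrho^2g$ extends to the boundary as a $C^2$ metric, where $\varrho$ is a defining function. The induced conformal class on the boundary is the \emph{conformal infinity}. The metric \eqref{ansatz} has a \emph{conical singularity over the Jensen sphere} if $t^{-2}g_t\to g_J$ and $t\dot f_a/f_a\to1$ as $t\to0$. Here $g_J$ is the Jensen metric with Einstein constant $n-1$.
\end{definition}

Several tools come from earlier work. The variables are adapted from \cite{DW09}\cite{Chi21}. The monotone functional is B\"ohm's \cite{Boh99}, and the degeneration of smooth solutions to cone solutions goes back to \cite{Boh98}. Monotonicity of the ratios $f_i/f_j$ appears in \cite{Li} under an extra hypothesis. Degree theory was applied to Dirichlet problems for Einstein metrics in \cite{And08}\cite{But}. The three types in Theorem \ref{main} may be compared with the Ricci flow of the metrics $\hat g_\tau$, studied in \cite{Sbi}.

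The article is organized as follows. In Section \ref{sec:eq}, we write down the equations and show that completeness forces the orbits to be convex. Section \ref{sec:crit} treats the critical points. In Section \ref{sec:set}, convexity provides compact invariant sets, and we determine where the curves in these sets come from. Section \ref{sec:asym} gives criteria for AH behaviour and proves Theorem \ref{RF}. In Section \ref{sec:dir}, we first prescribe the conformal infinity for solutions that start at a totally umbilic orbit, and then let the mean curvature of that orbit tend to infinity. This proves Theorem \ref{main}, and the same tools give Theorem \ref{wall}. Section \ref{sec:sym} contains the proofs of Theorem \ref{diagonal} and Corollary \ref{spheres}.

\section{Einstein Equation}\label{sec:eq}
Let $\Ric(g)=-n\epsilon g$ with $\epsilon\in\{0,1\}$. We use the cohomogeneity one equations of \cite{EW00}. An invariant metric $g_t$ is given by a symmetric $3\times3$ matrix on the Hopf fibres and a multiple of $g_B$. The equation $\Ric(\partial_t,\cdot)=0$ on the orbits says that this matrix commutes with its $t$-derivative. We diagonalize both at one time by an element of $Sp(1)$. By uniqueness for the evolution equation, the matrix stays diagonal. Hence \eqref{ansatz} is no loss of generality.

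Indices $i,j,k$ range over $\{1,2,3\}$, and indices $a,b,e$ over $\{0,1,2,3\}$. Put $d_i=1$, $d_0=4m$, and
$$
x_i=f_i^2,\quad y=f_0^2,\quad T_i=\frac{x_i}{y},\quad \Sigma=x_1+x_2+x_3,\quad L_a=\frac{\dot f_a}{f_a},\quad H=\sum d_aL_a,\quad V=f_1f_2f_3f_0^{4m}.
$$
With $\{i,j,k\}=\{1,2,3\}$, the Ricci eigenvalues of $g_t$ are \cite{Zil82}
\begin{equation}\label{ricci}
r_i=\frac{4mx_i}{y^2}+2\,\frac{x_i^2-(x_j-x_k)^2}{x_1x_2x_3},\qquad r_0=\frac{4m+8}{y}-\frac{2\Sigma}{y^2}.
\end{equation}
Set $R=\sum d_ar_a$ and $|L|^2=\sum d_aL_a^2$. The Einstein equations are
\begin{equation}\label{einstein}
\dot L_a+HL_a=r_a+n\epsilon,\qquad H^2-|L|^2=R+n(n-1)\epsilon .
\end{equation}
The first equation can be written as $(VL_a)^{\cdot}=V(r_a+n\epsilon)$. Together they give
\begin{equation}\label{Hdot}
\dot H=n\epsilon-|L|^2=n^2\epsilon-H^2+R .
\end{equation}
We also use the identity
\begin{equation}\label{diff}
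r_i-r_j=(x_i-x_j)\left(\frac{4m}{y^2}+\frac{4(x_i+x_j-x_k)}{x_1x_2x_3}\right).
\end{equation}

We say that a solution is in $\cO_i$ at time $t$ if $f_i\geq f_j$ and $L_i\geq L_j$ for all $j$ at that time. It has \emph{round fibres} if $f_1\equiv f_2\equiv f_3$.

\begin{proposition}\label{order}
A solution in $\cO_i$ stays in $\cO_i$, and there $r_i\geq 4mx_i/y^2+2/x_i$. If moreover $T_i\geq2$ and $L_i\geq L_0$ at some time, then $T_i$ is non-decreasing from that time on.
\end{proposition}
\begin{proof}
By \eqref{diff}, the function $u=\log(f_i/f_j)$ satisfies
\begin{equation}\label{linear}
(V\dot u)^{\cdot}=V\Psi u,\qquad\text{with $\Psi>0$ wherever $x_k<x_i+x_j$.}
\end{equation}
The last inequality holds near $\cO_i$, so the conditions $u\geq0$, $\dot u\geq0$ persist. If $x_i\geq x_j\geq x_k$, then $x_i^2-(x_j-x_k)^2\geq x_k(2x_j-x_k)\geq x_jx_k$. This gives the bound for $r_i$. Hence $y(r_i-r_0)>(4m+2)T_i-(4m+8)$, which is non-negative for $T_i\geq2$. The last claim follows from $(V(L_i-L_0))^{\cdot}=V(r_i-r_0)$.
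\end{proof}

The next lemma is the source of our a priori estimates. It requires no sign for the Ricci curvature of the orbits.

\begin{lemma}\label{convex}
Consider a solution of \eqref{einstein} on $(t_0,\infty)$.
\begin{enumerate}
\item If $V\dot\Sigma$ and $VL_0$ have non-negative limits at $t_0$, then $L_0>0$ on $(t_0,\infty)$.
\item If at $t_0$ the solution is defined, lies in some $\cO_i$ and has all $L_a>0$, then all $L_a>0$ on $[t_0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\dot H\leq n-H^2/n$ and the solution does not blow up, we have $-n\leq H\leq C$ on $[t_1,\infty)$ for any $t_1>t_0$, with $C>0$. By \eqref{Hdot}, the integrals $\int_t^{t+1}|L|^2$ are bounded as $t\to\infty$.

\emph{Claim.} Let $\phi=h\,(r_a+n\epsilon)$ with $0<h\leq f_a^2$. Suppose that $\dot\phi<0$ whenever $L_a\leq0$, and that $VL_a$ has a non-negative limit at $t_0$. Then $L_a>0$.

If not, there is a time at which $VL_a\leq0$ and $(VL_a)^{\cdot}\leq0$, that is, $L_a\leq0$ and $\phi\leq0$. After this time both are negative and $\phi$ decreases. So for large $t$ and some $c>0$,
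$$
\dot L_a+CL_a\leq\dot L_a+HL_a\leq-c/f_a^2 .
$$
As $f_a$ decreases, this gives $L_a(t+1)\leq-ce^{-C}/f_a^2(t)$. Hence $f_a\to0$, and then $L_a\to-\infty$. This contradicts the integral bound and proves the claim.

(1) Schur's inequality gives
$$
\sum_ix_i\big(x_i^2-(x_j-x_k)^2\big)=\sum_ix_i(x_i-x_j)(x_i-x_k)+3x_1x_2x_3>0 .
$$
So $\sum x_ir_i>0$, and $(V\dot\Sigma)^{\cdot}=V\sum x_i(2r_i+2n\epsilon+4L_i^2)>0$. Thus $\dot\Sigma>0$. The claim now applies to $\phi=y(r_0+n\epsilon)=4m+8-2\Sigma/y+n\epsilon y$.

(2) Say $i=3$. Then $L_3>0$ because $r_3>0$, and $L_0>0$ by (1). For $\{j,k\}=\{1,2\}$, take
$$
\phi=\frac{x_jx_k}{x_3}(r_j+n\epsilon)=2\frac{x_j^2}{x_3^2}-2\left(1-\frac{x_k}{x_3}\right)^2+\frac{x_k}{x_3}\left(\frac{4mx_j^2}{y^2}+n\epsilon x_j\right).
$$
The ratio $x_k/x_3\leq1$ is non-increasing. So where $L_j\leq0$, the first term has negative derivative and the other two have non-positive derivative. The claim gives $L_j>0$.
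\end{proof}

Where $H>0$, let $d\eta=H\,dt$ and $x=(x_1x_2x_3)^{1/3}$, and define
$$
X_a=\frac{L_a}{H},\qquad z_i=\frac{x_i}{x},\qquad T=\frac xy,\qquad Y=\frac1{xH^2},\qquad W=\frac{\epsilon}{H^2}.
$$
Then $T_i=z_iT$, and the functions $\rho_a=xr_a$ are
$$
\rho_i=4mz_iT^2+2z_i^2-2(z_j-z_k)^2,\qquad \rho_0=(4m+8)T-2(z_1+z_2+z_3)T^2 .
$$
Put $\rho=\sum d_a\rho_a$, $G=\sum d_aX_a^2$ and $\bar X=\frac13(X_1+X_2+X_3)$. With $'=d/d\eta$, the equations become
\begin{equation}\label{system}
\begin{aligned}
X_a'&=X_a(G-nW-1)+Y\rho_a+nW, & z_i'&=2z_i(X_i-\bar X), & T'&=2T(\bar X-X_0),\\
Y'&=2Y(G-nW-\bar X), & W'&=2W(G-nW)
\end{aligned}
\end{equation}
on the invariant 7-dimensional manifold
$$
\mathcal E=\Big\{z_i>0,\quad z_1z_2z_3=1,\quad \sum d_aX_a=1,\quad G+Y\rho+n(n-1)W=1\Big\}.
$$
On $\mathcal E$ we have $G\geq1/n$, with equality only if all $X_a=1/n$. An integral curve with $Y,T>0$ and $W\geq0$ determines a solution of \eqref{einstein}, up to homothety if $W=0$. If $T=0$ and $Y,W>0$, the quantities $t,H,L_a,x_i$ and $r_a=\rho_a/x$ are still defined and satisfy \eqref{einstein}.

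For $Y,T>0$, B\"ohm's functional is $E=(1-n^2W)/(YT^{4m/n})$. From \eqref{system} and the definition of $\mathcal E$,
\begin{equation}\label{bohm}
E'=-\frac{2(G-1/n)}{YT^{4m/n}}\leq0,\qquad E\geq\frac n{n-1}\,\rho\, T^{-4m/n}=\frac n{n-1}\bar R(T_1,T_2,T_3).
\end{equation}
Equality holds in both inequalities when $G=1/n$.

\section{Critical Points}\label{sec:crit}
Write $z=\mathbf 1$ for $z_1=z_2=z_3=1$. There we have
$$
F(T):=\rho_1-\rho_0=2(1-T)(1-T/\tau_J).
$$
We need three critical points with $z=\mathbf 1$ and $W=0$. In \cite{Chi21} they are called $P_0$, $P_{AC-1}$ and $P_{AC-2}$.
\begin{enumerate}
\item $P_0$: $X_i=\frac13$, $X_0=0$, $T=0$, $Y=\frac19$.
\item $P_1$: $X_a=\frac1n$, $T=1$, $Y=\frac1{n^2}$.
\item $P_2$: $X_a=\frac1n$, $T=\tau_J$, $Y=\frac{n-1}{n\rho}$.
\end{enumerate}

\subsection{$P_0$, $P_1$ and $P_2$}
We eliminate $Y$ by the constraint. In the following linearized equations, the coefficients are evaluated at the critical point. At all three points we have $W'=2GW$ and two copies of
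$$
\xi''+(1-G)\xi'=8Y(1+mT^2)\,\xi,
$$
where $\xi$ is the variation of $\log(z_i/z_j)$. At $P_0$, the remaining equations are $T'=\frac23T$ and $X_0'=-\frac23X_0+\frac{4m+8}9T+nW$. At $P_1$ and $P_2$, the variation $\xi$ of $\log T$ satisfies
$$
\xi''+(1-G)\xi'=2YT\,\frac{dF}{dT}\,\xi .
$$
Here $dF/dT$ equals $4m+4$ at $P_1$ and is negative at $P_2$. So the three points are hyperbolic, and their local unstable manifolds are as follows.
\begin{enumerate}
\item At $P_0$ the dimension is 4, and the linearized vector field is $\frac23\,\mathrm{Id}$.
\item At $P_1$ the functions $(\log T_1,\log T_2,\log T_3,W)$ are coordinates, and the linearized vector field is $\frac2n\,\mathrm{Id}$.
\item At $P_2$ the dimension is 3. The functions $(\log z,W)$ are coordinates, where $\log z$ ranges in a plane. The linearized vector field is a positive scalar on each of these two factors.
\end{enumerate}
The positive $W$-axes at $P_1$ and $P_2$ are hyperbolic space and the hyperbolic cone $dt^2+\sinh^2t\,g_J$.

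We call an integral curve \emph{regular} if it has $Y,T>0$ and $W\geq0$, and tends to $P_0$, $P_1$ or $P_2$ as $\eta\to-\infty$.

\begin{proposition}\label{local}
Regular curves from $P_0$, $P_1$, $P_2$ correspond to the solutions that, at $t=0$, extend smoothly to $M$, extend smoothly to $\R^{4m+4}$, or have a conical singularity over the Jensen sphere, respectively. For small $t$, each such solution lies in some $\cO_i$ and has all $L_a>0$.
\end{proposition}
\begin{proof}
A smooth metric has $f_i=t+O(t^3)$. It has $f_0=h+O(t^2)$ with $h>0$ on $M$, and $f_0=t+O(t^3)$ on $\R^{4m+4}$. So its curve emanates from $P_0$ or $P_1$. A conical solution clearly emanates from $P_2$.

Conversely, consider a regular curve, and let $G_*$ be the value of $G$ at its critical point. Since $(1/H)^{\cdot}=G-nW\to G_*$, the solution starts at a finite time $t=0$, and $tH\to1/G_*$. This settles the case of $P_2$.

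At $P_0$ and $P_1$, the unstable manifold is analytic. By Poincar\'e's theorem, the flow on it is analytically conjugate to its linearization $2G_*\,\mathrm{Id}$. So all variables are analytic functions of $s=e^{2G_*\eta}$. Then $1/H$ and $t=\int d\eta/H$ are $\sqrt s$ times non-vanishing analytic functions of $s$. Hence all variables are analytic in $t^2$. It follows that $x_i=z_i/(YH^2)=t^2+t^4\varphi_i(t^2)$ with $\varphi_i$ analytic. Likewise $y=x/T$ has this form at $P_1$, while at $P_0$ it is a positive analytic function of $t^2$. The forms $t^2\sigma_i$ are smooth on both manifolds. So is $t^4g_B$ on $\R^{4m+4}$, and so are $g_B$ and $dt^2+t^2\sum\sigma_i^2$ on $M$. Therefore $g$ is smooth.

For small $t$, equation \eqref{linear} holds with $\Psi>0$ for every pair $i\ne j$. So $Vu\dot u$ is non-decreasing, and it tends to $0$ as $t\to0$. Thus $u$ either vanishes identically, or has a fixed sign with $|u|$ increasing. This gives $\cO_i$. Finally, for small $t$ we have $r_a>0$, and $VL_a\to0$ as $t\to0$. Hence $L_a>0$.
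\end{proof}

\subsection{$P_{AH}$}
Let $P_{AH}$ be the 3-dimensional manifold of critical points with $X_a=1/n$, $Y=0$, $W=1/n^2$, and arbitrary $(z,T)$. The transverse eigenvalues are $-1$, for the differences $X_a-X_b$, and $-2/n$, for $Y$. Near a manifold of critical points with negative transverse eigenvalues, every curve converges exponentially to a point of the manifold, and this point depends smoothly on the initial point \cite{Fen79}. Hence the set $\cA\subset\mathcal E$ of points whose curves converge to a point of $P_{AH}$ is open, and
$$
\tau(p):=\lim_{\eta\to\infty}(T_1,T_2,T_3)
$$
is smooth on $\cA$. Its components are positive if $T(p)>0$, and zero if $T(p)=0$.

\begin{proposition}\label{AH}
A curve in $\cA$ with $Y,T>0$ represents an AH metric with conformal infinity $[\hat g_{\tau(p)}]$. Moreover, $e^{2t}(L_a-L_b)\to\frac1{n-2}\lim e^{2t}(r_a-r_b)$.
\end{proposition}
\begin{proof}
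We have $t\to\infty$, and $L_a\to1$ exponentially. So $e^{-t}f_a$ has a positive limit, and $e^{2t}r_a$ converges. By \eqref{einstein} and \eqref{Hdot},
\begin{equation}\label{relax}
(H-n)^{\cdot}=-(H+n)(H-n)+R,\qquad (L_a-L_b)^{\cdot}=-H(L_a-L_b)+r_a-r_b .
\end{equation}
As $n>2$, this gives the stated limit and shows that $e^{2t}(L_a-1)$ and $e^{2t}\dot L_a$ converge. Thus $e^{-2t}g$ is $C^2$ up to the boundary in the coordinate $\varrho=e^{-t}$.
\end{proof}

Conversely, if \eqref{ansatz} is AH with conformal infinity $[\hat g_\tau]$, then $e^{-t}$ is a geodesic defining function. So $L_a\to1$ and $T_i\to\tau_i$. By Lemma \ref{convex} and Proposition \ref{local}, every filling has $H>0$. Hence fillings correspond exactly to regular curves in $\cA$.

\section{Compact Invariant Sets}\label{sec:set}
Define
$$
\mathcal D_i=\mathcal E\cap\{X_a\geq0,\quad Y,T\geq0,\quad 0\leq W\leq1/n,\quad z_i\geq z_j,\quad X_i\geq X_j\ \text{ for all }a,j\}.
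$$
Let $\cS$ be the set of points whose forward curve stays in one $\mathcal D_i$ for as long as it exists. In $\mathcal D_i$ we have $X_a\leq1$ and $G\leq1$, and the logarithmic derivatives of $z_j,T,Y,W$ are at most 3 in absolute value. So curves in $\cS$ exist for all positive $\eta$, and $\cS$ is closed and forward invariant. Let $\cS_K\subset\cS$ be the closed subset of points for which $\max z_j\leq K\min z_j$ along the whole forward curve.

A curve has \emph{umbilic start} if $Y,T>0$, $X_a=1/n$ and $0<W<1/n^2$ at its initial point. Such a point lies in $\cO_i$ for the index $i$ of the largest $z_i$.

\begin{proposition}\label{inS}
Suppose that a curve is regular or has umbilic start, and that the solution exists for all large $t$. Then the curve lies in $\cS$. If it also lies in $\cA$, with limit $\tau$, then it lies in $\cS_K$ for $K=\max\tau_i/\min\tau_i$, and $T\leq\max(2,\max\tau_i)$ along it.
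\end{proposition}
\begin{proof}
By Propositions \ref{order} and \ref{local} and Lemma \ref{convex}, the solution stays in some $\cO_i$ and has all $L_a>0$. Then $G\leq1$, so the inequality $W\leq1/n$ is preserved. The ratios $z_i/z_j$ are non-decreasing, which gives the value of $K$. If $T_i>2$ at some time, then at that time or earlier we have $T_i\geq2$ and $L_i\geq L_0$. From then on $T_i$ is non-decreasing. Finally, $T\leq T_i$.
\end{proof}

\begin{proposition}\label{compact}
For all $K$ and $K'$, the set $\cS_K\cap\{T\leq K'\}$ is compact.
\end{proposition}
\begin{proof}
Only $Y$ needs a bound. Along the forward curve of $p$ in $\mathcal D_i$, we have $\rho_i\geq2/z_i\geq2/K$, and hence $X_i'\geq-2+2Y/K$. For $0\leq\eta\leq1$ we have $Y\geq e^{-3}Y(p)$. Since $0\leq X_i\leq1$, integration gives $Y(p)\leq\frac32e^3K$.
\end{proof}

Put $w_*=1/(4n^2)$.

\begin{lemma}\label{backward}
Let $\Theta\colon\R\to\cS_K$ be an integral curve with $T$ bounded and $W\leq w_*$ for $\eta\leq0$. Then $Y>0$, and $\Theta$ tends to $P_0$, $P_1$ or $P_2$ as $\eta\to-\infty$.
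\end{lemma}
\begin{proof}
The whole curve lies in one $\mathcal D_i$. By Proposition \ref{compact}, its $\alpha$-limit set $\Omega$ is non-empty, compact, connected and invariant. For $\eta\leq0$ we have $W'\geq\frac3{2n}W$, so $W=0$ on $\Omega$.

The ratios $z_i/z_j$ are monotone, hence constant on $\Omega$. So $X_1=X_2=X_3$ on $\Omega$. There $G\leq\max X_a\leq\frac13$, and $Y\rho=1-G\geq\frac23$. In particular $Y>0$ on $\Omega$, and hence along $\Theta$. Now $0=(X_i-X_j)'=Y(\rho_i-\rho_j)$ on $\Omega$, and \eqref{diff} gives $z=\mathbf 1$.

Suppose that $T>0$ and that the monotone function $E$ stays bounded as $\eta\to-\infty$. Then $T>0$ on $\Omega$, and $E$ is constant there. By \eqref{bohm}, all $X_a=1/n$ on $\Omega$, and therefore $F(T)=0$. So $\Omega$ is $P_1$ or $P_2$.

Otherwise $T=0$ on $\Omega$. Then $X_0'=(G-1)X_0\leq-\frac23X_0$ on $\Omega$. As $X_0$ is bounded in backward time, it vanishes. So $\Omega$ is $P_0$.
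\end{proof}

We next show that curves with round fibres cannot cross the Jensen value. For $m=1$, the barrier $\Delta=0$ in the proof contains the Bryant--Salamon solution; compare the linear trajectories in \cite{Win}.

\begin{lemma}\label{round}
Consider a curve in $\cS$ with round fibres that has umbilic start or is a regular curve from $P_0$ or $P_1$. Let $T_-$ be the initial or limiting initial value of $T$. Then $T-\tau_J$ has the sign of $T_--\tau_J$ along the curve. If the curve lies in $\cA$, then so does $\tau_1-\tau_J$. After the start, $\dot T$ has the sign of $F(T)$. In particular, if $T_->\tau_J$, then $\log T$ keeps its sign and $|\log T|$ is non-decreasing.
\end{lemma}
\begin{proof}
Let $ds=dt/f_1$, $Z=f_1(L_1-L_0)$ and $A=f_1(H-L_1)$. Then \eqref{einstein} gives
\begin{equation}\label{two}
T_s=2TZ,\qquad Z_s=-AZ+F(T),\qquad Q(A,Z)=(n-1)\big(\rho+n(n-1)\epsilon x\big),
\end{equation}
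where $Q(A,Z)=nA^2+8mAZ-8mZ^2$ and $\rho=6+16m(m+2)T-12mT^2$. Put
$$
\theta=1-(2m+3)T,\qquad \Delta=\theta-Z,\qquad A_*=2+(4m+4)T .
$$
Expanding both sides shows that
\begin{equation}\label{key}
(n-1)\rho-Q(A_*,\theta)=16(m-1)\,T\,\big((2m+1)(2m+3)+(2m^2+4m+3)T\big)\geq0 .
\end{equation}
So $\mu:=Q(A,Z)-Q(A_*,\theta)\geq0$. Since all $L_a\geq0$, we have $nA+8mZ\geq0$, and hence $\beta:=n(A+A_*)+8mZ>0$. Moreover,
$$
(A-A_*)\beta=Q(A,Z)-Q(A_*,Z)=\mu+8m(A_*-Z-\theta)\Delta .
$$
From \eqref{two} we have $\Delta_s=((4m+6)T-A)\Delta+(A-A_*)\theta$. Therefore
$$
\theta_s=(4m+6)T(\Delta-\theta),\qquad \Delta_s=\nu\Delta+\frac\mu\beta\,\theta,\qquad \nu:=(4m+6)T-A+\frac{8m\theta(A_*-Z-\theta)}{\beta}.
$$
This is a linear system with non-negative off-diagonal coefficients. It preserves the quadrants $\{\theta,\Delta\geq0\}$ and $\{\theta,\Delta\leq0\}$, and in them $|\theta|_s\geq-(4m+6)T|\theta|$. For a curve in $\cA$ we have $\int^\infty T\,ds<\infty$. So the first two claims follow once the curve starts in one of the quadrants.

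At an umbilic start, $\Delta=\theta$. At $P_1$, $\Delta=\theta<0$. At $P_0$ we have $\theta\to1$, $\Delta\to0$ and $\nu\to-2$ as $s\to-\infty$. If $\Delta$ were negative at a sufficiently early time, then $\Delta_s\geq\nu\Delta$ would make it unbounded in backward time. So $\Delta\geq0$.

Finally, $(V(L_1-L_0))^{\cdot}=VF/x$, and $V(L_1-L_0)$ vanishes at the start. If $T<\tau_J$, then $F>0$, and so $\dot T>0$. If $T>\tau_J$, then $F$ is a positive multiple of $\log T$, and we argue as for \eqref{linear} in Propositions \ref{order} and \ref{local}.
\end{proof}

\section{Asymptotics}\label{sec:asym}
\subsection{Asymptotics for Negative Einstein Metrics}
\begin{lemma}\label{criteria}
Let $p\in\cS$ have $Y>0$, and let its forward curve lie in $\mathcal D_i$. Each of the following conditions on this curve implies that $W>0$ and $p\in\cA$.
\begin{enumerate}
\item $W>0$, and $z$ and $T$ are bounded.
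\item There are $a,b$ and $c>0$ with $X_a\geq X_b$, $\int_0^\infty(X_a-X_b)\,d\eta<\infty$ and $\rho_a-\rho_b\geq c\max_e|\rho_e|$.
\item For some $j$, the ratio $z_i/z_j$ is bounded and is greater than $1$ at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $W>0$, then $\sqrt n\leq H\leq C$ by \eqref{Hdot}, so $t\to\infty$. In that case it suffices to show that all $r_a$ are integrable in $t$. Indeed, \eqref{relax} then shows that $H-n$ and $L_a-L_b$ are integrable and tend to $0$. So $z$ and $T$ converge, $L_a\to1$ and $Y\to0$.

(1) Since $\dot L_i+HL_i\geq n$, the function $L_i$ is eventually bounded below by a positive constant. So $x_i$ grows exponentially, while $x_i|r_a|$ is bounded.

(2) The function $\delta=X_a-X_b$ satisfies $\delta'=(G-nW-1)\delta+Y(\rho_a-\rho_b)$. As $\delta$ is bounded and integrable, $Y\max_e|\rho_e|$ is integrable in $\eta$. Suppose $W=0$. Then $1-G=Y\rho$ is integrable. Also $\delta>0$ for $\eta>0$, because $\max_e|\rho_e|\geq\rho_i>0$. So $\delta'\geq-(1-G)\delta$ gives a positive lower bound for $\delta$ on $[1,\infty)$, a contradiction. Hence $W>0$, and $r_e\,dt=HY\rho_e\,d\eta$ is integrable.

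(3) The ratio is non-decreasing and bounded, so $X_i-X_j$ is integrable. Both $z_i-z_j$ and $z_j$ are at least a fixed multiple of $z_i$. So \eqref{diff} gives $\rho_i-\rho_j\geq c(z_iT^2+z_i^2)$. Since $z_i\geq1$, each $|\rho_e|$ is at most $C(z_iT^2+z_i^2)$. Thus (2) applies.
\end{proof}

\subsection{Ricci-flat Metrics}
\begin{proof}[Proof of Theorem \ref{RF}]
By Proposition \ref{inS}, the curve of a complete Ricci-flat metric lies in $\cS\cap\{W=0\}$, say in $\mathcal D_3$. Hence $\rho=(1-G)/Y\geq0$. Let $\bar z=\max(z_1,z_2)$. Since $z_1+z_2+z_3\geq3$,
$$
0\leq\rho\leq\big(16m(m+2)T-12mT^2\big)+12z_3\bar z-2z_3^2 .
$$
The bracket is bounded above, and $z_3\bar z\geq1$. So $z_3/\bar z$ is bounded. The ratios $z_3/z_1$ and $z_3/z_2$ are monotone, so one of them, say $z_3/z_2$, is bounded. By Lemma \ref{criteria}(3), it cannot exceed $1$. Hence $f_1\leq f_2\equiv f_3$.

Put $\alpha=x_1/x_3\leq1$. From \eqref{ricci},
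\begin{align*}
x_3(r_3-r_0)&=(T_3-1)\big((4m+4+2\alpha)T_3-4+2\alpha\big),\\
x_3R&=16m(m+2)T_3-4m(2+\alpha)T_3^2+8-2\alpha .
\end{align*}
The initial limit of $T_3$ is $0$ or $1$. If $T_3>1$ somewhere, then at some time $T_3>1$ and $L_3>L_0$. By the first formula, these inequalities persist and $x_3(r_3-r_0)\geq cT_3^2$ from then on. Also $x_3|r_e|\leq CT_3^2$ for all $e$. By the second formula and $R\geq0$, the function $T_3$ is bounded, so $X_3-X_0$ is integrable. This contradicts Lemma \ref{criteria}(2). Hence $f_3\leq f_0$.

The solutions with $f_2\equiv f_3$ that emanate from $P_0$ and $P_1$ are parametrized in \cite[Section 3]{Chi21}. There the inequalities $f_2\leq f_0$ and $f_1\leq f_2$ near $t=0$ amount to $s_1\geq0$ and $s_2\geq0$.
\end{proof}

\section{Conformal Infinity}\label{sec:dir}
We use degree theory in the following form.

\begin{proposition}\label{degree}
Let $\cU$ and $\mathcal C$ be open neighbourhoods of $0$ in a Euclidean space, with $\mathcal C$ connected. Let $\Pi\colon\cU\to\mathcal C$ be continuous and proper. Suppose that $\Pi(0)=0$, and that for $u\neq0$ the vector $\Pi(u)$ is not a non-positive multiple of $u$. Then $\Pi$ is onto.
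\end{proposition}
\begin{proof}
The Brouwer degree of $\Pi$ is the same at all points of $\mathcal C$. The only zero of $\Pi$ is $0$, and the linear homotopy from $\Pi$ to the identity does not vanish on a small sphere. So the degree is $1$.
\end{proof}

\subsection{Umbilic Initial Data}
\begin{lemma}\label{umbilic}
Let $0<w<1/n^2$ and $\tau\in(0,\infty)^3$. There is a curve in $\cA$ with limit $\tau$ that has umbilic start at $W=w$. It can be chosen so that $z_i\equiv z_j$ whenever $\tau_i=\tau_j$.
\end{lemma}
\begin{proof}
Umbilic starting points with $W=w$ are parametrized by $u=(\log T_1,\log T_2,\log T_3)$ in the open set $\{\rho>0\}$, since $Y$ is determined by
\begin{equation}\label{Yrho}
Y\rho=(n-1)\left(\tfrac1n-nw\right)>0 .
\end{equation}
Let $\cU$ be the open set of those $u$ whose point $p$ lies in $\cA$. Define $\Pi(u)=\log\tau(p)\in\R^3$ componentwise. The value $u=0$ gives hyperbolic space, so $\Pi(0)=0$.

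To see that $\Pi$ is proper, let $\Pi(u_l)$ converge. By Propositions \ref{inS} and \ref{compact}, a subsequence of the points $p_l$ converges to some $p\in\cS_K$, and $T$ is bounded along the forward curve of $p$. The point $p$ has $W=w$ and satisfies \eqref{Yrho}, so $Y>0$ and $\rho>0$ there. By Lemma \ref{criteria}(1), $p\in\cA$. Then $\tau(p)=\lim\tau(p_l)$ has positive components, so $T(p)>0$. Thus $p$ corresponds to a point of $\cU$.

Now let $u\neq0$. If $u_i=\max_ku_k>u_j$, then Proposition \ref{order} gives $\Pi_i-\Pi_j\geq u_i-u_j>0$. If all $u_i$ are equal, the curve has round fibres, and $\Pi_1$ has the sign of $u_1$ by Lemma \ref{round}. So $\Pi$ is onto by Proposition \ref{degree}.

The same argument applies in the subspace defined by $u_i=u_j$ for those pairs with $\tau_i=\tau_j$. By symmetry, $\Pi$ maps this subspace to itself.
\end{proof}

\begin{lemma}\label{limit}
Let $\Theta_l$ be curves in $\cA$, each of which is regular or has umbilic start at $W=w_l$, where $w_l\to0$. Suppose that their limits $\tau^{(l)}$ have bounded components and bounded ratios of components. Let $\eta=0$ be the first time at which $W=w_*$. Then a subsequence converges locally uniformly to a curve $\Theta$ in $\cA$ with $Y>0$ that emanates from $P_0$, $P_1$ or $P_2$, and $\tau^{(l)}\to\tau(\Theta)$ along the subsequence.
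\end{lemma}
\begin{proof}
By Propositions \ref{inS} and \ref{compact}, the curves lie in a fixed compact subset of some $\cS_K$. Since $W'\leq2W$, their starting times tend to $-\infty$. So a subsequence converges to a curve $\Theta$ defined on $\R$. It has bounded $T$, and $W\leq w_*$ for $\eta\leq0$, with equality at $\eta=0$. Now apply Lemma \ref{backward}, Lemma \ref{criteria}(1) and the continuity of $\tau$ on $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau$. Apply Lemma \ref{limit} to the curves given by Lemma \ref{umbilic} for a sequence $w_l\to0$. The limit curve has $\tau(\Theta)=\tau$. Hence $T>0$, and $\Theta$ is regular. The identities $z_i\equiv z_j$ pass to the limit. Propositions \ref{local} and \ref{AH} complete the proof.
\end{proof}

\subsection{The Exceptional Set}
\begin{proof}[Proof of Theorem \ref{wall}]
(1) Take a small sphere about $P_2$ in its unstable manifold, in the coordinates $(\log z,W)$. Each regular curve from $P_2$ with $W>0$ crosses the open hemisphere $\{W>0\}$ exactly once. We parametrize this hemisphere by $u=\log z$ in a planar disc. Let $\cU$ correspond to the points in $\cA$, and let $\Pi(u)$ be the limit of $\log z$ as $\eta\to\infty$. The value $u=0$ is the hyperbolic cone.

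If $\Pi(u_l)$ is bounded, then the points $p_l$ lie in some $\cS_K$. They subconverge to a point $p\in\cS_K$ of the closed hemisphere. If $u(p)\neq0$, then $W(p)>0$ and $p\in\cA$ by Lemma \ref{criteria}(3). If $u(p)=0$, then $p$ lies on the hyperbolic cone. So $\Pi$ is proper. It is onto the plane by Propositions \ref{order} and \ref{degree}.

Now $\cW=\tau(\cU)$ is a smooth image of a 2-dimensional manifold, so it has measure zero. The map $\Pi$ records the ray on which $\tau$ lies. As $\Pi$ is proper and onto, $\cW$ is closed and meets each ray in a non-empty compact set. The bound for $\bar R$ follows from \eqref{bohm}.

(2) By Theorem \ref{main}, it suffices to exclude the other two types.

Suppose that fillings of type (B) or (C) have $\tau^{(l)}\to0$ with bounded ratios. Along them $E\leq\max(E(P_1),E(P_2))$. Hence the limit curve in Lemma \ref{limit} has $T>0$ at $\eta=0$. So $\tau(\Theta)\neq0$, a contradiction.

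Suppose that fillings of type (M) or (C) have $\tau^{(l)}\to\infty$ with bounded ratios. Their curves lie in some $\cS_K$. Let $\eta=0$ be the first time at which $T=\frac12$ or $W=w_*$. By Proposition \ref{compact}, a subsequence converges to a curve $\Theta\colon\R\to\cS_K$ with $T\leq\frac12$ and $W\leq w_*$ for $\eta\leq0$. By Lemma \ref{backward}, it has $Y>0$ and emanates from $P_0$ or $P_2$.

If $\Theta$ does not have round fibres, it lies in $\cA$ by Lemma \ref{criteria}(3). If it has round fibres, then $T\leq\tau_J<\frac12$ along it. This is trivial if $T\equiv0$, and otherwise follows from Lemma \ref{round} or from the description of the unstable manifold of $P_2$. So $W=w_*$ at $\eta=0$, and $\Theta$ lies in $\cA$ by Lemma \ref{criteria}(1). In both cases the $\tau^{(l)}$ converge to $\tau(\Theta)$, a contradiction.

(3) By Proposition \ref{order}, a filling of a point on the diagonal has round fibres. If it is of type (C), it is the hyperbolic cone. So $(1,1,1)\notin\cW$. Let $\mathcal C$ be the component of this point, in the coordinates $\log\tau$.

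As in (1), parametrize a small hemisphere $\{W>0\}$ in the unstable manifold of $P_1$ by $u=(\log T_1,\log T_2,\log T_3)$. Let $\cU$ correspond to the points of $\cA$ with $\Pi=\log\tau\in\mathcal C$. The condition on $\Pi(u)$ in Proposition \ref{degree} holds as in Lemma \ref{umbilic}. It remains to check properness.

Let $\Pi(u_l)$ converge in $\mathcal C$, and let $p_l\to p$ in the closed hemisphere. If $W(p)>0$, then $p\in\cA$ by Proposition \ref{inS} and Lemma \ref{criteria}(1), and we are done. Suppose $W(p)=0$. Then $u(p)\neq0$, so $E(p)<E(P_1)$ by \eqref{bohm}. The time from $p_l$ to $\{W=w_*\}$ tends to infinity. So the limit curve in Lemma \ref{limit} satisfies $E\leq E(p)$. It therefore emanates neither from $P_1$ nor from $P_0$, where $E\to\infty$. Thus $\lim\tau(p_l)\in\cW$, a contradiction.
\end{proof}

\section{Larger Symmetry Groups}\label{sec:sym}
\subsection{$Sp(m+1)Sp(1)$}
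We prove Theorem \ref{diagonal}. A manifold as in that theorem has exactly one non-principal orbit. Its isotropy group contains $Sp(m)$, with a sphere as quotient. So up to conjugacy the group is $Sp(m)\times\mathbb Z_2$, $Sp(m)U(1)$, $Sp(m)Sp(1)$ or $Sp(m+1)$. The last two give types (M) and (B). We exclude the first two. The estimate used for $Sp(m)U(1)$ is similar to barriers in \cite{App}\cite{Chi24b}.

\begin{proposition}\label{others}
If $\tau_1=\tau_2=\tau_3$, the isotropy group is not $Sp(m)\times\mathbb Z_2$ or $Sp(m)U(1)$.
\end{proposition}
\begin{proof}
A solution that lies in some $\cO_i$ at some time and has $f_j/f_k\to1$ for all $j,k$ has round fibres. This follows from Proposition \ref{order} and uniqueness for \eqref{einstein}.

In the first case, all $L_a=0$ at $t=0$. So the fibres are round, and \eqref{einstein} gives $4m(r_0+n)=-3r_1-2n<0$ at $t=0$. Then $L_0<0$ for small $t$, contrary to Lemma \ref{convex}(1).

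In the second case, we may assume $f_1(0)=0$, $\dot f_1(0)=1$ and $f_2(0)=f_3(0)>0$. Apply \eqref{linear} as in Proposition \ref{local}. After relabelling, $f_3/f_2\geq1$ is non-decreasing for as long as $f_1\leq f_3$. At a first time with $f_1=f_3$, the solution would lie in $\cO_1$. It would then have round fibres, which is absurd. So $f_1<f_3$ for all $t$. Since $f_3/f_2\to1$, we get $f_2\equiv f_3$. Then $r_2>0$, so $L_2>0$. Also $L_0>0$ by Lemma \ref{convex}(1).

Put $\kappa=f_1/f_2<1$ and $q=f_2\dot\kappa$. Then $\kappa(0)=0$, $q(0)=1$ and
$$
\dot q=-(2L_2+4mL_0)\,q-\frac{4\kappa(1-\kappa^2)}{f_2}\big(1+mT_2^2\big).
$$
If $q$ vanishes, it stays negative afterwards, and $\kappa$ cannot tend to $1$. So $q>0$. Then $q^2-2(1-\kappa^2)^2$ is non-increasing, with initial value $-1$. Hence $2(1-\kappa^2)^2\geq1$, which again contradicts $\kappa\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}]
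Every filling of $\tau$ has round fibres. By Lemma \ref{round}, type (B) forces $\tau_1>\tau_J$ and type (M) forces $\tau_1<\tau_J$. Type (C) is the hyperbolic cone, with $\tau_1=\tau_J$. In view of Theorem \ref{main} and Proposition \ref{others}, only uniqueness remains. If $\tau_1=1$, then $T\equiv1$ by Lemma \ref{round}, and the metric is hyperbolic.

Let $\tau_1\neq1,\tau_J$, and suppose there are two distinct fillings. By Lemma \ref{round}, along both of them $T$ is strictly monotone between the same two limits, and $Z$ and $F$ have the same fixed sign $\varsigma$. Use $v=\frac\varsigma2\log T$ as the independent variable, and put $U=|Z|$. By \eqref{two},
\begin{equation}\label{vsystem}
\frac{dU}{dv}=-A+\frac{|F|}{U},\qquad \frac{d\log f_1}{dv}=\frac{A/U+4m\varsigma}{n-1}.
\end{equation}
Here $A$ is the larger root of the quadratic equation in \eqref{two}, because $H>0$. Moreover, $D:=\rho+n(n-1)f_1^2=x(H^2-|L|^2)$ is positive by Lemma \ref{convex}. So $A/U$ is a strictly increasing function of $D/U^2$. At fixed $v$, it increases with $f_1$ and decreases with $U$.

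Denote the two solutions by $(f_1,U)$ and $(\tilde f_1,\tilde U)$. They never agree at the same $v$. Let $v_\infty$ be the final value of $v$. By Proposition \ref{AH},
$$
f_1^2\,(v_\infty-v)\to\frac{|F(\tau_1)|}{2(n-2)}\neq0 ,
$$
and the same holds for $\tilde f_1$. So $f_1/\tilde f_1\to1$ as $v\to v_\infty$.

Suppose that $f_1\geq\tilde f_1$ and $U\leq\tilde U$ at some $v$. There $f_1/\tilde f_1$ has positive derivative. If $U=\tilde U$, then $U-\tilde U$ has negative derivative. So both inequalities persist, and $f_1/\tilde f_1$ increases to a limit greater than $1$. This is impossible, and so is the situation with the roles reversed. Hence we may assume that $f_1>\tilde f_1$ and $U>\tilde U$ for all $v$.

Near the start, $-A+|F|/U$ is strictly decreasing in both $f_1$ and $U$. Indeed, at $P_0$ we have $|F|/U^2\to2$ and $\partial A/\partial U\to0$, since $\partial Q/\partial Z=8m(A-2Z)$ vanishes there. At $P_1$ the derivative $\partial A/\partial U$ is bounded and $|F|/U^2\to\infty$, since $T$ is analytic in $t^2$ and so $U=O(|T-1|)$. By \eqref{vsystem}, the positive function $U-\tilde U$ is therefore decreasing near the start. But it tends to $0$ at the start, a contradiction.
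\end{proof}

\subsection{$\mathrm{Spin}(9)$}
\begin{proof}[Proof of Corollary \ref{spheres}]
It remains to treat the metrics $\tau g_F+g_B$ on $\Sph^{15}$, where $g_F$ and $g_B$ are the vertical and horizontal parts of the round metric for $\Sph^7\to\Sph^{15}\to\Sph^8$. For $dt^2+f_1^2g_F+f_0^2g_B$, the Einstein equations are \eqref{system} without the variables $z_i$, where \cite[Table 1]{Win}
$$
n=15,\quad d_1=7,\quad d_0=8,\quad \bar X=X_1,\quad \rho_1=6+8T^2,\quad \rho_0=28T-14T^2 .
$$
We follow the proof of Theorem \ref{main}, with $M$ replaced by $\mathbb{OP}^2\setminus\{*\}$. The steps concerning $z$ are void. The other computations change as follows.
\begin{enumerate}
\item We have $F=2(1-T)(3-11T)$, so $\tau_J$ becomes $3/11$. The inequality $F>0$ for $T>1$ gives the last part of Proposition \ref{order}. In Lemma \ref{convex}, take $\Sigma=x_1$ and $\phi=28-14x_1/y+15\epsilon y$. The exponent in $E$ is $8/15$.
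\item The point $P_0$ has $X_1=\frac17$ and $Y=\frac1{49}$, with eigenvalues $\frac27,\frac27,-\frac67$. The eigenvalues at $P_1$ are $\frac2{15},\frac2{15},-\frac{16}{15}$. Both linearizations are diagonalizable. The tensor $t^4g_B$ is smooth on $\R^{16}$ because the Hopf map is quadratic. So Proposition \ref{local} holds.
\item In Lemma \ref{round}, take $\theta=1-\frac{11}3T$, $A_*=6+\frac43T$ and $Q=15A^2+16AZ-48Z^2$. Then $\theta_s=\frac{22}3T(\Delta-\theta)$, $\Delta_s=(\frac{22}3T-A)\Delta+(A-A_*)\theta$ and $\beta=15(A+A_*)+16Z>0$. The identity \eqref{key} becomes
$$
14\rho-Q(A_*,\theta)=\tfrac{784}9\,T(33-T).
$$
This is non-negative for $T\leq1$. So a curve with umbilic start and $T_-<1$ has $T\leq\max(T_-,\frac3{11})$. If $T_->1$, then $T$ increases. This is all that Lemma \ref{umbilic} uses.
\end{enumerate}
Hence every $\tau>0$ has a filling that is smooth or has one conical point.
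\end{proof}

\end{document}
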